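# Condensation and thermal coherence of interacting bosons in harmonic double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact canonical Gibbs state of $N$ weakly repulsive bosons in a 3D trap formed by two harmonic wells a distance $2a$ apart. For large $N$ we determine the one-body density matrix and the joint distribution of the relative phase and the population imbalance. The result is uniform in the separation, in the coupling up to the Gross–Pitaevskii scale, and in the temperature from $\hbar\omega$ up to the order of $T_c$. Condensation sets in at an explicit temperature that decreases from $T_c^{(0)}(N)$ to $T_c^{(0)}(N/2)$. Below it, the condensate is described by a classical Gibbs measure on the Bloch sphere. In particular, the Pitaevskii–Stringari coherence factor follows from the many-body Hamiltonian without a two-mode approximation. We also prove that, to leading order, repulsion never lowers the occupation of the lowest natural orbital. At separations of order $\sqrt{\ln N}$ it can raise this occupation by a finite fraction of $N$.

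## I. INTRODUCTION

Bose–Einstein condensation in a single harmonic well is by now well understood. Mean-field theory predicts that repulsion lowers the transition temperature slightly [1]. Condensation at positive temperature has been proved in the Gross–Pitaevskii limit [2], and a negative shift has been proved for long-range forces [3]. For the homogeneous mean-field gas, the entire Gibbs state has been approximated [4]. In all these works the condensate occupies one orbital.

Capuzzi and Hernández [5] examined a trap split along one axis. Using numerical sums and the semiclassical density of states [6], they found that the ideal-gas transition moves from $T_c^{(0)}(N)$ to $T_c^{(0)}(N/2)$ as the wells separate. Their Popov calculation for 100 atoms also indicated that, at large splitting, repulsion favors the occupation of the ground state. They interpreted this as a positive shift of the condensation temperature.

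Thermal coherence between two wells has mostly been treated with effective models. Pitaevskii and Stringari [7] obtained the coherence factor $I_1(E_J/T)/I_0(E_J/T)$ from a pendulum Hamiltonian, and this law was confirmed experimentally [8]. Gottlieb and Schumm [9] derived a more general classical distribution from the two-site Bose–Hubbard model. These works assume that two modes suffice. To our knowledge, the rigorous justifications of that assumption concern only the ground state [10,11]. Near $T_c$ a macroscopic cloud passes over the barrier, and the phase distribution depends on a term of order $T\sim N^{1/3}$ in a free energy of order $N^{4/3}$.

Our purpose is to solve the positive-temperature problem with all modes retained. The limiting distributions are those of Refs. [7,9]. The new results are their derivation from the many-body Hamiltonian and the resulting determination of the effect reported in Ref. [5]. The main step is to count the barrier crossings of Feynman paths.

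Section II describes the model, and Sec. III an ideal reference gas. In Sec. IV we state and prove the results for the interacting gas, and in Sec. V we discuss them. The one-body estimates are proved in the Appendix.

## II. THE HARMONIC DOUBLE WELL

We set $\hbar$, $k_B$, the atomic mass and the trap frequency equal to one, and write $\beta=1/T$. The Hamiltonian is

$$
H=\sum_{i=1}^N h_{0,i}+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad h_0=-\tfrac12\nabla^2+V,\qquad V=\tfrac12\left[x^2+y^2+(|z|-a)^2\right].
\tag{2.1}
$$

The barrier height is $V_0=a^2/2$. The interaction is $v(\mathbf r)=g\ell^{-3}w(\mathbf r/\ell)$. Here $w$ is a fixed continuous radial function of compact support, with $w\ge0$, nonnegative Fourier transform and $\int w=1$.

All parameters may depend on $N$, subject to

$$
a\ge0,\qquad 0\le gN\le C_0,\qquad N^{-\kappa}\le\ell\le1,\qquad 1\le T\le C_0N^{1/3}.
\tag{2.2}
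$$

The constants $\kappa<1/6$ and $C_0$ are fixed, and $C_0$ need not be small. The choice $\ell=1$ is the mean-field scaling of Refs. [10,11], while $\ell\to0$ gives a contact force in the Born approximation. The constants $c,C$ below are independent of the parameters in (2.2), and limits refer to $N\to\infty$.

We put $(\rho,\rho')_v=\iint v(\mathbf r-\mathbf r')\rho(\mathbf r)\rho'(\mathbf r')$. Then

$$
0\le\|\rho\|_v^2\le g\|\rho\|_2^2,\qquad v(0)\le CgN^{3\kappa}.
\tag{2.3}
$$

The semiclassical condensate number is

$$
N_c=\left[N-T^3\Phi(V_0/T)\right]_+,\qquad \Phi(b)=\sum_{j\ge1}\frac{1+\operatorname{erf}\sqrt{jb}}{j^3}.
\tag{2.4}
$$

Let $T_c$ solve $T_c^3\Phi(V_0/T_c)=N$. By (A1), $T^{3/2}\Phi(V_0/T)$ increases with both $T$ and $a$. Since $\Phi(0)=\zeta(3)$ and $\Phi(\infty)=2\zeta(3)$, the temperature $T_c$ decreases with $a$ from $T_c^{(0)}(N)=[N/\zeta(3)]^{1/3}$ to $T_c^{(0)}(N/2)$. Moreover, $N_c\ge N[1-(T/T_c)^{3/2}]$ below $T_c$.

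Let $u_0>0$ be the normalized minimizer of $\langle u,h_0u\rangle+\frac12N_c\|u^2\|_v^2$. It is unique by convexity, and hence even in $z$. It is the zero-energy ground state of

$$
h=h_0+W-\varepsilon_0,\qquad W=N_c\,v*u_0^2 .
\tag{2.5}
$$

Let $u_1$ be the lowest odd eigenfunction, taken positive for $z>0$, and write $hu_1=\delta u_1$. The remaining real eigenfunctions $u_k$, $k\ge2$, will be called the cloud modes. We denote by $P$ the projection onto $u_0,u_1$, and set

$$
Q=1-P,\qquad \gamma_T=Q(e^{\beta h}-1)^{-1}.
$$

The eigenvalues of $\gamma_T$ are denoted by $\gamma_k$ and its density by $\rho_T$.

**Lemma 1.**

(a) $u_0,|u_1|\le Ce^{-cV}$ and $0\le W\le CgNe^{-cV}$.

(b) $h\ge c_0>0$ on the cloud modes, and $\|u_0-|u_1|\|_2^2\le C\delta$.

(c) $\operatorname{Tr}Qe^{-th}\le Ct^{-3}$, $\ \rho_T\le CT^{3/2}$, and $\operatorname{Tr}\gamma_T=T^3\Phi(V_0/T)+O(T^2)$.

(d) If $\delta\to0$, then $a\to\infty$ and eventually $\|u_0u_1\|_v^2\ge cg$.

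The localized orbitals are $u_{R,L}=(u_0\pm u_1)/\sqrt2$, and $R,L$ also denote the half-spaces $z>0$ and $z<0$. We write $b_k$ for annihilation operators and $n_k=b_k^\dagger b_k$. For a one-body operator $A$ we write $\mathrm d\Gamma(A)=\sum_iA_i$.

## III. THE IDEAL GAS IN THE SYMMETRIC DOUBLE WELL

The reference gas has Hamiltonian $H^0=\mathrm d\Gamma(h)$. For $M$ particles, let $G^0$ be its Gibbs state and $Z^0_M$ its partition function. Let $p^0(\mathbf n)$ be the distribution of the cloud occupations $\mathbf n=(n_k)_{k\ge2}$, whose sum is $|\mathbf n|$.

For $k\ne l$, the probability that $n_k\ge i$ and $n_l\ge j$ is the Boltzmann factor of these $i+j$ particles times $Z^0_{M-i-j}/Z^0_M$. This ratio is at most one, because the lowest level is zero. Summation gives, for distinct cloud modes,

$$
\langle n_k\rangle_0\le\gamma_k,\qquad \langle n_kn_l\rangle_0\le\gamma_k\gamma_l,\qquad \langle n_k(n_k-1)\rangle_0\le2\gamma_k^2 .
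\tag{3.1}
$$

Let $p^{\rm gc}$ and $\Xi(h)$ be the grand canonical distribution and partition function of the cloud at unit fugacity. Then

$$
Z^0_M=\Xi(h)\sum_{|\mathbf n|\le M}p^{\rm gc}(\mathbf n)\,\mathcal Z_{M-|\mathbf n|},\qquad \mathcal Z_n=\sum_{j=0}^ne^{-\beta\delta j}.
\tag{3.2}
$$

Under $p^{\rm gc}$, the variance of $|\mathbf n|$ is $\sum_jj\operatorname{Tr}Qe^{-j\beta h}\le CN$.

*Below the transition.* Suppose that $N_c\ge cN$ and $N-\sqrt N\le M\le N$. Chebyshev's inequality and $\mathcal Z_N\le C\mathcal Z_{\lfloor N_c/2\rfloor}$ give $Z^0_M\ge c\,\Xi(h)\mathcal Z_N$. Consequently

$$
p^0\le Cp^{\rm gc},\qquad \langle(n_0+n_1-N_c)^2\rangle_0\le CN^{4/3}.
\tag{3.3}
$$

Let $A=QAQ$ be self-adjoint with $\|A\|\le c_0/2$. For $0\le s\le1$, the second $s$-derivative of $\ln\Xi(h-sA)$ is at most $C\beta^2\sum_jj\operatorname{Tr}Qe^{-j\beta h/2}\le CT$. Hence

$$
\ln\frac{\operatorname{Tr}e^{-\beta\,\mathrm d\Gamma(h-A)}}{Z_M^0}\le\beta\operatorname{Tr}A\gamma_T+CT .
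\tag{3.4}
$$

*At or above the transition.* Suppose that $N_c=o(N)$ and $M=N$, and fix a small $\epsilon>0$. Choose the fugacity $\lambda$ at which the cloud has mean population $(1-\epsilon/2)N$, and call its partition function $\Xi_\lambda$. The variance bound implies $\ln\lambda\le-c\epsilon$. We have

$$
Z^0_{N-\lceil\epsilon N\rceil}\le(N+1)\lambda^{-(1-\epsilon)N}\Xi_\lambda,\qquad Z_N^0\ge\tfrac12\lambda^{-(1-3\epsilon/4)N}\Xi_\lambda ,
$$

the second bound again by Chebyshev's inequality. Thus $n_0\ge\epsilon N$ has probability at most $CNe^{-c\epsilon^2N}$.

For a normalized orbital $f$, Wick's theorem shows that $Z_N^0\langle b_f^{\dagger j}b_f^j\rangle_0$ is the coefficient of $s^N$ in

$$
j!\Big[\sum_{n\ge1}s^n\langle f,e^{-n\beta h}f\rangle\Big]^j\sum_{M\ge0}s^MZ_M^0 .
$$

All factorial moments are therefore largest for $f=u_0$. It follows that, for every $f$,

$$
\langle e^{c\epsilon^2n_f}\rangle_0\le CNe^{c\epsilon^3N}.
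\tag{3.5}
$$

*Density fluctuations.* For $\rho=\sum_i\delta_{\mathbf r_i}$ we write

$$
\rho-N_cu_0^2=(n_R-n_L)u_0u_1+n_1(u_1^2-u_0^2)+(n_0+n_1-N_c)u_0^2+Y .
\tag{3.6}
$$

Here $Y$ collects the terms $b_k^\dagger b_l\,u_ku_l$ that involve a cloud mode.

**Lemma 2.** Let a state of $M\le N$ particles commute with $\mathbf n$, and let its distribution of $\mathbf n$ be at most $Cp^0$. Then $\langle\|Y\|_v^2\rangle\le CgN^{3/2}$.

*Proof.* The mixed part of $Y$ has Fourier components $\mathrm d\Gamma(B)$ and their adjoints, with $B=Pe^{i\mathbf q\cdot\mathbf r}Q$. We use

$$
\mathrm d\Gamma(B)^\dagger\mathrm d\Gamma(B)\le N\,\mathrm d\Gamma(B^\dagger B),\qquad \big\|[\mathrm d\Gamma(B),\mathrm d\Gamma(B)^\dagger]\big\|\le N\|B\|^2 .
\tag{3.7}
$$

Integration against the Fourier transform of $v$ bounds this part by $CgN\int(u_0^2+u_1^2)\rho_T+CNv(0)$.

The part with two cloud indices contributes

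$$
\sum_{k\ne l}\langle n_kn_l\rangle\left[(u_k^2,u_l^2)_v+\|u_ku_l\|_v^2\right]+\sum_k\langle n_k(n_k-1)\rangle\|u_k^2\|_v^2+\sum_{k,l}\langle n_k\rangle\|u_ku_l\|_v^2 .
$$

Since $v\ge0$, we have $\|u_ku_l\|_v^2\le(u_k^2,u_l^2)_v$. By completeness, $\sum_l\|u_ku_l\|_v^2\le v(0)$. With (3.1), the display is at most $C\|\rho_T\|_v^2+Nv(0)$. Now apply (2.3) and Lemma 1(c). ∎

## IV. THE WEAKLY INTERACTING GAS IN THE DOUBLE WELL

Let $G$ be the canonical Gibbs state of (2.1). Let $\gamma$ be its one-body density matrix, and $N_0$ the largest eigenvalue of $\gamma$. When $N_c>0$ we introduce the spin operators

$$
s_1+is_2=\frac{2b_R^\dagger b_L}{N_c},\qquad s_3=\frac{n_R-n_L}{N_c},
$$

so that $s_1=(n_0-n_1)/N_c$. The relevant dimensionless parameters are

$$
K=\frac{N_c\,\delta}{2T},\qquad U=\frac{N_c^2\,\|u_0u_1\|_v^2}{2T}.
\tag{4.1}
$$

On the unit sphere, define the probability measure and the coherence factor

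$$
d\mu_{K,U}\propto e^{Ks_1-Us_3^2}\,d\Omega,\qquad \alpha(K,U)=\int s_1\,d\mu_{K,U}.
\tag{4.2}
$$

The extreme cases are $\alpha(K,0)=\coth K-1/K$ and $\alpha(K,\infty)=I_1(K)/I_0(K)$.

**Theorem 1.** Consider any sequence of parameters satisfying (2.2).

(i) If $N_c=o(N)$, then $N_0=o(N)$.

(ii) If $N_c\ge cN$, then for every fixed polynomial $F$, with any ordering of its factors,

$$
\langle F(s_1,s_2,s_3)\rangle_G-\int F\,d\mu_{K,U}\to0 .
\tag{4.3}
$$

Moreover, with $\alpha=\alpha(K,U)$ and in trace norm,

$$
\gamma=N_c\frac{1+\alpha}2|u_0\rangle\langle u_0|+N_c\frac{1-\alpha}2|u_1\rangle\langle u_1|+\gamma_T+o(N).
\tag{4.4}
$$

The next theorem compares $G$ with the gas at $g=0$ and the same $N,T,a$. Quantities of the latter carry a bar.

**Theorem 2.** Assume (2.2) and $N_c\ge cN$. Then $N_0\ge\bar N_0-o(N)$ at every separation. If in addition $\bar K\to k\in(0,\infty)$, then $\bar N_0/N_c\to\frac12[1+\alpha(k,0)]$, whereas

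$$
\frac{N_0}{N_c}\to
\begin{cases}
\frac12[1+\alpha(k,u)] & \text{if } gN\ln^2N\to0 \text{ and } U\to u\in[0,\infty],\\[2pt]
1 & \text{if } gN\ge c .
\end{cases}
\tag{4.5}
$$

The function $\alpha(k,u)$ is strictly increasing in $u$ and smaller than one.

The last assertion is elementary. Given $s_3$, the mean of $s_1$ is $rI_1(Kr)/I_0(Kr)$ with $r=(1-s_3^2)^{1/2}$. For $K>0$ this decreases strictly with $s_3^2$, so $\partial_U\alpha=-\operatorname{Cov}(s_1,s_3^2)>0$.

### A. Condensate and cloud

We complete the square, as in Onsager's classical argument. For $M$ particles, $H$ equals $H^0+D$ up to a constant, where

$$
D=\tfrac12\|\rho-N_cu_0^2\|_v^2\ge0 .
$$

When $M$ varies, we keep $v$, $h$ and $N_c$ fixed. Put

$$
Z_M=\operatorname{Tr}e^{-\beta(H^0+D)},\qquad \Lambda=\ln(Z_M^0/Z_M),\qquad U_0=\beta gN^2 .
$$

By the Gibbs principle, $\Lambda$ is the minimum of $S(\cdot\,|G^0)+\beta\langle D\rangle$, where $S$ is the relative entropy. The minimum is attained at $G$. Hence $\beta\langle D\rangle_G\le\Lambda$, and for bounded self-adjoint $O$,

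$$
\langle O\rangle_G\le\Lambda+\ln\left(\operatorname{Tr}e^{-\beta H^0+O}/Z^0_M\right).
\tag{4.6}
$$

If $N_c=o(N)$, then $T\ge cN^{1/3}$. The trial state $G^0$, together with (3.6) and Lemma 2, gives $\Lambda\le CU_0=o(N)$. Take $O=c\epsilon^2n_f$. The Golden–Thompson inequality and (3.5) yield $\langle n_f\rangle_G\le\epsilon N+o(N)$ uniformly in $f$. This proves Theorem 1(i).

From now on $N_c\ge cN$ and $N-\sqrt N\le M\le N$. For a trial state, keep the distribution $p^0$, and for each $\mathbf n$ condition the two lowest modes on $n_1\le\epsilon N$. The weights $e^{-\beta\delta n_1}$ decrease with $n_1$, so the relative entropy is at most $\ln(2/\epsilon)$. In this state

$$
\langle(n_R-n_L)^2\rangle=\langle2n_0n_1+n_0+n_1\rangle\le2\epsilon N^2+N .
$$

Equations (3.3), (3.6) and Lemma 2 give $\beta\langle D\rangle\le CU_0(\epsilon+N^{-1/2})$. With $\epsilon=1/(1+U_0)$ we obtain

$$
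\Lambda\le C\left[1+\ln(1+U_0)+U_0N^{-1/2}\right]\le C\beta N^{1/2}.
\tag{4.7}
$$

We now use (4.6) three times. The choices $O=\beta\,\mathrm d\Gamma(A)$ and $O=\frac12\beta c_0\big||\mathbf n|-\operatorname{Tr}\gamma_T\big|$ are controlled by (3.4), the second through $e^{|x|}\le e^x+e^{-x}$. For $O=\beta\delta n_1/2$, note that halving $\delta$ at most doubles $\mathcal Z_n$. The results are

$$
\|Q\gamma Q-\gamma_T\|_1\le CN^{2/3},\qquad \langle|n_0+n_1-N_c|\rangle_G\le CN^{2/3},\qquad K\frac{\langle n_1\rangle_G}{N_c}\le\Lambda+\ln2 .
\tag{4.8}
$$

Since $\|\gamma_T\|\le CT$, positivity of $\gamma$ gives $\|P\gamma Q\|_1\le CN^{5/6}$. Reflection symmetry gives $\langle u_0,\gamma u_1\rangle=0$. Thus (4.4) follows from (4.3).

We also need a lower bound on $D$ when $\delta\to0$ and $g>0$. Put $f=u_0u_1$ and $\psi=v*f/\|f\|_v^2$. By Lemma 1, $\|\psi\|_\infty+\|\psi\|_2\le C$ and $cU_0\le U\le CU_0$. Since $f$ is odd, the Schwarz inequality gives

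$$
\beta D\ge U\,\mathrm d\Gamma(\psi)^2/N_c^2,\qquad \mathrm d\Gamma(P\psi P)=N_cs_3 .
$$

By (3.7), the mean square of $\mathrm d\Gamma(\psi-P\psi P)$ is at most $CN[1+\operatorname{Tr}Q\psi^2Q\gamma]$. By (4.8) and Lemma 1(c), this is $O(N^{5/3})$. Hence

$$
\beta\langle D\rangle_G\ge U\left[\langle s_3^2\rangle_G-o(1)\right],
\tag{4.9}
$$

which also holds trivially for $g=0$.

To prove (4.3), we may pass to a subsequence on which $K$ and $U$ converge in $[0,\infty]$ and all spin moments converge. The $s_i$ are uniformly bounded and their commutators are $O(1/N)$. Also $\sum_is_i^2=(n_0+n_1)(n_0+n_1+2)/N_c^2$. By (4.8), the limiting moments are therefore those of a probability measure on the unit sphere. It remains to identify this measure.

If $\delta\ge N^{-1/4}$, then $K/(1+\Lambda)\to\infty$ by (4.7). The same holds if $\delta<N^{-1/4}$, $U$ is bounded and $K\to\infty$. In both cases (4.8) shows that the limit is the point mass at $(1,0,0)$. This is also the limit of $\mu_{K,U}$, because $\alpha(K,U)\ge\alpha(K,0)\to1$. In the two remaining cases we may assume $\delta<N^{-1/4}$.

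### B. Bounded $K$ and $U$

Let $G'\propto\exp(-\beta H^0-Us_3^2)$. Its distribution of $\mathbf n$ is at most $Cp^0$. From (3.3), (3.6) and Lemmas 1 and 2 we get $\langle\beta D-Us_3^2\rangle_{G'}\le o(1)$. Together with (4.9), this gives

$$
S(G|G')+S(G'|G)=\langle\beta D-Us_3^2\rangle_{G'}-\langle\beta D-Us_3^2\rangle_G\le o(1).
$$

By Pinsker's inequality, $\|G-G'\|_1\to0$.

Given $\mathbf n$, the state $G'$ is proportional to $e^{Ks_1-Us_3^2}$ for a spin $(N-|\mathbf n|)/2$, and $(N-|\mathbf n|)/N_c\to1$ in probability. In this limit, the normalized trace of a polynomial in the $s_i$ tends to its average over the sphere [12]. Expanding the exponential proves (4.3).

### C. Large $U$: counting barrier crossings

Let $U\to\infty$. Then $\Lambda=o(U)$, so (4.9) gives $\langle s_3^2\rangle_G\to0$ for all the values of $M$ considered. The limiting measure lives on the equator. It is determined by the real numbers

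$$
\chi_k=\langle(s_1+is_2)^k\rangle_G=\langle(s_1-is_2)^k\rangle_G .
$$

We use the Feynman–Kac representation of the Bose gas [13]. A *leg* is a path $\omega:[0,\beta]\to\mathbb R^3$. Let $\nu_{\mathbf r,\mathbf r'}$ be the positive path measure that represents the kernel $e^{-\beta h}(\mathbf r,\mathbf r')$. The action of a family of legs is

$$
\mathcal A=\tfrac12\int_0^\beta\Big\|\sum_j\delta_{\omega_j(t)}-N_cu_0^2\Big\|_v^2\,dt .
$$

A *link* is a trace-class operator with a nonnegative kernel. Links enter the permutation cycles but do not contribute to $\mathcal A$. Define

$$
Z_M[F_1,\dots,F_k]=\frac1{M!}\sum_{\pi\in S_{M+k}}\int\prod_{j=1}^{M+k}d\mathbf r_j\ \prod_{i=1}^kF_i(\mathbf r_{M+i},\mathbf r_{\pi(M+i)})\prod_{j=1}^M\nu_{\mathbf r_j,\mathbf r_{\pi(j)}}(d\omega_j)\ e^{-\mathcal A}.
\tag{4.10}
$$

This is $(M+k)!/M!$ times the trace of $e^{-\beta(H^0+D)}\otimes F_1\otimes\cdots\otimes F_k$ against the symmetrizer, which makes sense for all trace-class $F_i$. For $F_i=|f_i\rangle\langle f_i'|$ it equals

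$$
Z_M\,\big\langle b_{f_1'}\cdots b_{f_k'}\,b_{f_k}^\dagger\cdots b_{f_1}^\dagger\big\rangle_G .
\tag{4.11}
$$

By multilinearity,

$$
\big|Z_M[F_1,\dots,F_k]\big|\le(M+k)^kZ_M\prod_i\|F_i\|_1 .
\tag{4.12}
$$

The same bound holds with $Z_M^0$ if the factor $e^{-\mathcal A}$ is omitted.

Put $m=\lceil T\ln^2N\rceil$, $\tau=m\beta$ and $E=e^{-\tau h}$. Then $\tau\delta\to0$, and $\|QE\|_1\le Ce^{-c_0\tau}$ decays faster than any power of $N$. A *chain* is a succession of distinct consecutive legs in a cycle.

**Lemma 3.** Insert in $Z_N[F_1,\dots,F_k]$ the number of ways of choosing one chain, or two disjoint chains, of prescribed lengths and with $n\le6m$ legs in all. Specified vertices may be confined to $L$ or $R$, and the ends may be required to adjoin given links.

Replace each chain by the corresponding product of the operators $e^{-\beta h},1_L,1_R$, and multiply it into the links it must adjoin. If the resulting links are $F_1',\dots,F'_{k'}$, the integral equals

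$$
Z_{N-n}[F_1',\dots,F'_{k'}]+o\Big(N^{k'}Z_{N-n}\prod_i\|F_i'\|_1\Big),
$$

uniformly for fixed $k$. A product that is required to close on itself gives a scalar factor, its trace, in both terms.

*Proof.* Let $\mathcal A'$ be the action without the chosen legs. The triangle inequality gives

$$
\big|\sqrt{\mathcal A}-\sqrt{\mathcal A'}\big|\le\sigma:=6m\sqrt{\beta v(0)/2}.
$$

Put $\Lambda_*=\beta N^{1/2}\ln N$. By (2.2) and (2.3), $\sigma^2\Lambda_*\le CN^{3\kappa-1/2}\ln^5N\to0$. Either both actions exceed $\Lambda_*$, or they differ by at most $2\sigma\sqrt{\Lambda_*}+\sigma^2$. Thus, pointwise,

$$
\big|e^{-\mathcal A}-e^{-\mathcal A'}\big|\le o(1)\,e^{-\mathcal A'}+e^{-\Lambda_*}.
$$

With the weight $e^{-\mathcal A'}$, the chosen legs can be integrated out, which produces the links $F_i'$. The $N!/(N-n)!$ choices of their labels turn $1/N!$ into $1/(N-n)!$. Contracting the chains is a bijection onto the permutations of the remaining legs and the new links. The errors are bounded by (4.12), since $e^{-\Lambda_*}Z^0_{N-n}=o(Z_{N-n})$ by (4.7). ∎

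*Changing the particle number.* Let $Z_*=\max_{j\le6m}Z_{N-j}$, and consider links of bounded trace norm. The link $F_1$ is followed either by at least $n$ legs, or by $j<n$ legs and then a link. In the second case the contraction leaves $k-1$ links, so these configurations have total weight $O(mN^{k-1}Z_*)$. Therefore, for $n\le6m$,

$$
Z_N[F_1,F_2,\dots,F_k]=Z_{N-n}[F_1e^{-n\beta h},F_2,\dots,F_k]+o(N^kZ_*).
\tag{4.13}
$$

Take $k=1$ and $F_1=E$. We have $\|Ee^{-n\beta h}-P\|_1\to0$, and $Z_M[P]=Z_M[N_c+o(N)]$ by (4.8). Hence $Z_{N-n}=Z_N+o(Z_*)$ uniformly in $n$. It follows that $Z_{N-n}/Z_N\to1$ uniformly.

Next take all $k$ links equal to

$$
J=2\,|1_Ru_0\rangle\langle1_Lu_0| .
$$

By Lemma 1(b), both $Je^{-th}$ and $e^{-th}J$ equal $|u_R\rangle\langle u_L|+o(1)$ in trace norm for $0\le t\le6\tau$. Equations (4.11) and (4.13) then show that $\chi_k$ changes by $o(1)$ when $N$ is replaced by $N-n$.

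Let $\mathbb E_k$ denote integration against the positive measure in $Z_N[J,\dots,J]$, divided by $(N_c/2)^kZ_N$. Its total mass is

$$
\mathbb E_k[1]=\chi_k+o(1).
$$

*The mean number of crossings.* A *window* is a chain of $3m$ legs. Let $mX_+$ be the number of windows that are in $L$ after $m$ legs and in $R$ after $2m$ legs. Define $X_-$ with $L$ and $R$ exchanged. The corresponding links are $F_+=E1_LE1_RE$ and $F_-=F_+^\dagger$.

Lemma 1(b) gives $P1_{L,R}P=|u_{L,R}\rangle\langle u_{L,R}|+O(\delta)$. Also $\langle u_L,Eu_R\rangle=(1-e^{-\tau\delta})/2$. Hence, in trace norm,

$$
F_+=\tfrac12\tau\delta\,|u_L\rangle\langle u_R|+O\big(\delta+\tau^2\delta^2+e^{-c_0\tau}\big).
\tag{4.14}
$$

By (4.11), the link $F_\pm/m$ inserts the operator $\frac12K(s_1\mp is_2)$ to leading order. Since $s_1^2+s_2^2\to1$, Lemma 3 gives

$$
\mathbb E_k[X_\pm]=\tfrac12K\chi_{k\mp1}+o(1+K),\qquad k\ge1 .
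\tag{4.15}
$$

*The net number of crossings.* Since $1_L(\mathbf r)1_R(\mathbf r')-1_R(\mathbf r)1_L(\mathbf r')=1_R(\mathbf r')-1_R(\mathbf r)$, the sum defining $X_+-X_-$ telescopes. Every cycle without links contributes exactly zero.

The other legs form $k$ strands between links. A strand with vertices $\mathbf r_0,\dots,\mathbf r_n$ contributes a number of modulus at most one. If $n\ge4m$, this number is

$$
1-\frac1m\sum_{i=m}^{2m-1}\big[1_R(\mathbf r_i)+1_L(\mathbf r_{n-i})\big].
$$

Configurations with a shorter strand have $\mathbb E_k$-weight $O(m/N)$, as in the proof of (4.13). Each indicator in the sum has weight $o(1)$ by Lemma 3 and (4.12), because $Je^{-i\beta h}1_R$ and $1_Le^{-i\beta h}J$ tend to zero in trace norm. Thus $\mathbb E_k[X_+-X_-]=k\chi_k+o(1)$. Comparison with (4.15) yields

$$
k\chi_k=\tfrac12K(\chi_{k-1}-\chi_{k+1})+o(1+K).
\tag{4.16}
$$

Suppose that $K$ has a finite limit. The limiting moments then obey the Bessel recurrence, which $I_k(K)/I_0(K)$ also obeys. Their difference $e_k$ is bounded and has $e_0=0$. The recurrence gives $e_k=O(1/k)$ and

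$$
\sum_{k=1}^nk\,e_k^2=-\tfrac12K\,e_ne_{n+1}\to0\qquad(n\to\infty).
$$

Hence all $e_k$ vanish. The relative phase $\varphi$ has a density proportional to $e^{K\cos\varphi}$, which is the limit of $\mu_{K,U}$.

If $K\to\infty$, we use a second moment. A window shares legs with fewer than $6m$ windows, so overlapping pairs contribute at most $6X_+$ to $X_+^2$. For disjoint pairs we apply Lemma 3 with the links $J,F_+,F_+$, and find

$$
\mathbb E_1[X_+^2]\le\tfrac14K^2[\chi_1+o(1)].
$$

The inequality $\mathbb E_1[X_+]^2\le\mathbb E_1[1]\,\mathbb E_1[X_+^2]$ and (4.15) give $\chi_1^2\ge1-o(1)$. Since $\mathbb E_1[1]\ge0$, it follows that $\chi_1\to1$. This completes the proof of Theorem 1. ∎

### D. The sign of the interaction effect

Repulsion changes $K$ as well as $U$. The following comparison is proved in the Appendix.

**Lemma 4.** If $N_c\ge cN$ and $a\to\infty$, then $\liminf\delta/\bar\delta\ge1$. If also $gN\ge c$, then $\delta/\bar\delta\to\infty$.

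*Proof of Theorem 2.* By (4.4), $N_0=\frac12N_c[1+\alpha(K,U)]+o(N)$. On a subsequence with bounded $a$, Lemma 1(d) shows that $K$ and $\bar K$ both diverge, so both occupations are $N_c+o(N)$. If $a\to\infty$, Lemma 4 gives

$$
\alpha(K,U)\ge\alpha(K,0)\ge\alpha(\bar K,0)-o(1).
$$

This proves the general inequality.

Now let $\bar K\to k\in(0,\infty)$. Then $c/N\le\bar\delta\le CN^{-2/3}$, and so $a\to\infty$. If $gN\ge c$, Lemma 4 gives $K\to\infty$, which is the second line of (4.5).

For the first line, note that $h-\bar h$ is multiplication by a function bounded by $CgN$. Thus $\tau\delta\to0$, and by the Feynman–Kac formula the kernels of $F_+$ and $\bar F_+$ have ratio $e^{O(\tau gN)}\to1$. Comparing their Hilbert–Schmidt norms with (4.14) gives $\delta/\bar\delta\to1$. Hence $K\to k$. ∎

## V. DISCUSSION AND SUMMARY

We have found two distinct scales of separation. When $V_0\sim T_c$, that is $a\sim N^{1/6}$, the onset of condensation moves from $T_c^{(0)}(N)$ to $T_c^{(0)}(N/2)$ according to (2.4). Theorem 1 establishes this ideal-gas finding of Ref. [5] for the interacting system.

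Coherence between the wells is lost much earlier, when $K\sim1$. The ideal splitting is $\bar\delta\simeq2ae^{-a^2}/\sqrt\pi$ [14]. For $T\sim T_c$, and in the variable $z_0=\sqrt2\,a$ of Ref. [5], the crossover therefore lies at $z_0^2\simeq\frac43\ln N$. For $N=100$ this gives $z_0\approx2.5$, where Ref. [5] places the change of behavior. At such a small $N$ the agreement is only indicative.

In this region repulsion raises $N_0$ in two ways:

1. It suppresses the population imbalance. This changes the coherence factor from $\coth K-1/K$ to the Pitaevskii–Stringari value $I_1(K)/I_0(K)$, with $E_J=N_c\delta/2$.
2. Once $gN$ is of order one, it also enhances the tunneling by a diverging factor and restores full coherence.

Suppose that a condensation temperature is read off as the point where $N_0/N$ reaches a fixed value $f<1/2$. For $gN\ge c$ it tends to $T_c(1-f)^{1/3}$. For the ideal gas at the same separation it is strictly lower, and approaches $T_c(1-2f)^{1/3}$ for small $\bar K$. In this sense the positive shift reported in Ref. [5] is real, and it is of leading order. It comes from the transfer of atoms between the two condensate orbitals. The onset temperature itself is unchanged to leading order.

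Our estimates do not resolve the smaller mean-field shift of the onset temperature [1]. They also require a soft potential whose range is much larger than $N^{-1/6}$, the thermal wavelength at $T_c$. Hard cores are not covered.

## APPENDIX

*Proof of Lemma 1.*

(a) A Gaussian trial function bounds the Hartree energy, and $\varepsilon_0$ is at most twice that energy. Since $W\ge0$,

$$
u_0(\mathbf r)\le C(e^{-h_0}u_0)(\mathbf r)\le C\,[e^{-2h_0}(\mathbf r,\mathbf r)]^{1/2}\le Ce^{-cV(\mathbf r)}.
$$

For the last step, $\sqrt{2V}$ is the distance to the nearest minimum, and a Brownian bridge travels half this distance with probability at most $Ce^{-cV}$. The bound on $W$ follows. An odd trial function then gives $\delta\le C$, and the same argument applies to $u_1$.

(b) The even and odd sectors are the Neumann and Dirichlet problems on $z>0$. Suppose that the Neumann gap tends to zero along a sequence. Translate the minimum to the origin, and pass to a subsequence on which $a$ converges in $[0,\infty]$ and $W$ converges weak-$*$.

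The two lowest eigenfunctions have bounded kinetic and potential energies, so along a further subsequence they converge in $L^2$. Their limits are orthonormal eigenfunctions, with the same eigenvalue, of a Schrödinger operator on a connected domain. One of them is nonnegative, which contradicts the simplicity of the ground state.

The Neumann gap is therefore at least some $c_0>0$. The second Dirichlet level is no lower than the second Neumann level, so $h\ge c_0$ on the cloud modes. Finally, $|u_1|$ is even and has energy $\delta$, whence $c_0[1-\langle u_0,|u_1|\rangle^2]\le\delta$.

(c) The classical partition function is

$$
Z_{\rm cl}(t)=(2\pi t)^{-3/2}\int e^{-tV}=t^{-3}\left[1+\operatorname{erf}\sqrt{tV_0}\right].
\tag{A1}
$$

We have $e^{-3t/2}Z_{\rm cl}\le\operatorname{Tr}e^{-th_0}\le Z_{\rm cl}$. The upper bound is the Golden–Thompson inequality. The lower bound is Jensen's inequality in oscillator coherent states, using that $V$ is the minimum of two harmonic potentials.

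Using $|W-\varepsilon_0|\le C$ for $t\le1$ and the gap for $t>1$, we obtain

$$
\operatorname{Tr}Qe^{-th}\le Ct^{-3},\qquad (Qe^{-th})(\mathbf r,\mathbf r)\le Ct^{-3/2},\qquad \big|\operatorname{Tr}Qe^{-th}-Z_{\rm cl}(t)\big|\le Ct^{-2}.
$$

Now sum over $t=j\beta$.

(d) For bounded $a$, the compactness argument of (b) on $\mathbb R^3$ gives $\delta\ge c$. Hence $\delta\to0$ forces $a\to\infty$. Write $u_0u_1=f_R-f_L$, with nonnegative parts supported in $R$ and $L$. By (a) and (b), each part has integral tending to $1/2$ and Gaussian decay about its minimum. Its Fourier transform thus has modulus at least $1/4$ on a fixed ball, so $\|f_{R,L}\|_v^2\ge cg$. The cross term is $O(ge^{-ca^2})$. ∎

*Proof of Lemma 4.* Since $\bar\delta\to0$, we may assume that $\delta\to0$. We may also pass to subsequences freely. Put $2\theta=\varepsilon_0-\bar\varepsilon_0$. Arguing as in (d),

$$
2\theta\ge\langle u_0,Wu_0\rangle=N_c\|u_0^2\|_v^2\ge cgN .
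$$

Let $B$ be the union of the balls of a large fixed radius $\varrho$ about the minima. By (a), $W\le\theta$ outside $B$. Hence

$$
(h_0-\bar\varepsilon_0)u_0\ge\theta u_0\ge0\qquad\text{outside }B .
\tag{A2}
$$

Let $A=\min_{\partial B}u_0/\bar u_0$. By (A2), the function $(A\bar u_0-u_0)_+1_{B^c}$ has nonpositive energy for $h_0-\bar\varepsilon_0$. It must be a multiple of $\bar u_0$, and so it vanishes. Thus $u_0\ge A\bar u_0$ outside $B$.

After translation, elliptic estimates show that $u_0$ and $\bar u_0$ converge locally uniformly to positive functions. The second limit is the oscillator Gaussian. If $gN\to0$, the two limits coincide and $A\to1$.

If $gN\ge c$, then $\theta\to\theta_\infty>0$. At large $r$, the limit of $u_0$ is a supersolution for $-\frac12\nabla^2+\frac12r^2-\frac32-\theta_\infty$. Direct differentiation shows that $r^{\theta_\infty}e^{-r^2/2}$ is a subsolution. The maximum principle gives $\lim A\ge c\varrho^{\theta_\infty}$, with $c$ independent of $\varrho$. In both cases $u_0/\bar u_0$ is bounded below on $B$.

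Let $\eta=u_1/u_0$ and $\bar\eta=\bar u_1/\bar u_0$. Then

$$
\delta=\tfrac12\int u_0^2|\nabla\eta|^2,\qquad \nabla\cdot(\bar u_0^2\nabla\bar\eta)=-2\bar\delta\,\bar u_0^2\bar\eta .
$$

The function $\bar\eta$ depends only on $z$. Integrating its equation once gives $|\nabla\bar\eta|\le C_\varrho\bar\delta$ on $B$. Integration by parts and the Schwarz inequality now yield

$$
\bar\delta\int\bar u_0^2\,\eta\bar\eta=\tfrac12\int\bar u_0^2\,\nabla\eta\cdot\nabla\bar\eta\le\delta^{1/2}\left(A^{-2}\bar\delta+C_\varrho\bar\delta^2\right)^{1/2}.
$$

The product $\eta\bar\eta$ is nonnegative. By Lemma 1(b), it tends to one in $L^1$ on every fixed ball about a minimum. The integral on the left is therefore at least $1-o(1)$, and $\liminf\delta/\bar\delta\ge(\lim A)^2$. When $gN\ge c$, let $\varrho\to\infty$. ∎

## REFERENCES

[1] S. Giorgini, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

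[2] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019); arXiv:1803.05180.

[3] A. Deuchert and R. Seiringer, J. Funct. Anal. **281**, 109096 (2021); arXiv:2009.00992.

[4] A. Deuchert, P. T. Nam and M. Napiórkowski, arXiv:2501.19396; A. Deuchert, M. Napiórkowski and B. Ruba, arXiv:2609.12804.

[5] P. Capuzzi and E. S. Hernández, *Bose-Einstein condensation in harmonic double wells*, arXiv:cond-mat/9810164.

[6] V. Bagnato, D. E. Pritchard and D. Kleppner, Phys. Rev. A **35**, 4354 (1987).

[7] L. Pitaevskii and S. Stringari, Phys. Rev. Lett. **87**, 180402 (2001); arXiv:cond-mat/0104458.

[8] R. Gati *et al.*, Phys. Rev. Lett. **96**, 130404 (2006); arXiv:cond-mat/0601392.

[9] A. D. Gottlieb and T. Schumm, Phys. Rev. A **79**, 063601 (2009); arXiv:0905.2491. See also B. Juliá-Díaz *et al.*, arXiv:1307.4595.

[10] N. Rougerie and D. Spehner, Commun. Math. Phys. **361**, 737 (2018); arXiv:1612.05758.

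[11] A. Olgiati, N. Rougerie and D. Spehner, arXiv:2101.08690. For estimates related to Lemma 1, see A. Olgiati and N. Rougerie, *The Hartree functional in a double-well* (2020).

[12] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[13] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

[14] E. Merzbacher, *Quantum Mechanics*, 2nd ed. (Wiley, New York, 1970).
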